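\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}

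\begin{document}

\title{The Harish-Chandra isomorphism for Takiff superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the center of the enveloping algebra of the Takiff superalgebra $\g\otimes\C[t]/(t^{\ell})$ for every $\ell$, where $\g$ is $\gl(m|n)$ or a simple basic Lie superalgebra other than $\mathfrak{psl}(n|n)$. The Harish-Chandra homomorphism identifies it with the subalgebra of Geoffriau's algebra cut out by one first-order divisibility condition for each isotropic root. When isotropic roots exist and $\ell\geqslant2$, the center is strictly larger than the Ra\"is--Tauvel theorem would predict. As an application, we show that for $\gl(m|n)$ and $\osp(2m+1|2n)$ two Verma modules have the same central character if and only if their characteristic rational functions agree modulo $t^{\ell}$.
\end{abstract}

\maketitle
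\tableofcontents

\section{Introduction}

Harish-Chandra \cite{HC} proved in 1951 that the center of the enveloping algebra of a semisimple Lie algebra is the algebra of Weyl group invariant polynomials on a Cartan subalgebra. This theorem has been extended in two directions that concern us. Kac \cite{Kac}, Sergeev \cite{Sergeev} and Gorelik \cite{Gorelik} treated basic Lie superalgebras, where each isotropic root imposes an additional cancellation condition. Takiff \cite{Takiff}, Ra\"is and Tauvel \cite{RT} and Geoffriau \cite{Geoffriau} treated the truncated current algebras $\g\otimes\C[t]/(t^\ell)$, now called (generalized) \emph{Takiff algebras}.

Takiff algebras are not reductive, but their invariant theory is well behaved. For semisimple $\g$, the Ra\"is--Tauvel theorem says that the invariant polynomials are freely generated by the Taylor coefficients of the basic invariants of $\g$. Explicit central elements were given by Molev \cite{Molev}, and currents in several variables were studied by Macedo and Savage \cite{MS}. These centers are used in Gaudin models with irregular singularities \cite{FFT} and in the study of category $\mathcal O$ \cite{CT}.

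Much less is known when the two directions are combined. The center and the Harish-Chandra image were recently found for the Takiff superalgebras of $\osp(1|2n)$ in \cite{osp}. This is the only family of basic Lie superalgebras without isotropic roots. For untruncated currents, Molev and Mukhin \cite{MM} described the invariants for $\gl(1|1)$ and introduced affine supersymmetric polynomials, and Adamovi\'c, Feigin and Nakatsuka \cite{AFN} studied the center at the critical level for $\gl(n|1)$. To our knowledge, the following two questions have remained open in the presence of isotropic roots. What is the center of the enveloping algebra of a Takiff superalgebra? When do two of its Verma modules have the same central character? We answer the first for all the superalgebras listed below, and the second for two of the infinite families.

Let $\g$ be one of
\begin{equation}\label{list}
\gl(m|n),\quad \mathfrak{sl}(m|n)\ (m\neq n),\quad \osp(M|2n),\quad D(2,1;a),\quad F(4),\quad G(3).
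\end{equation}
Fix an even non-degenerate invariant form $(\,,)$ and a Cartan subalgebra $\h$. Let $W$ be the Weyl group of $\g_{\bar0}$ and $\Phi_\iso$ the set of isotropic roots. For $\mu\in\h^*$ define $h_\mu\in\h$ by $(h_\mu,\cdot)=\mu$. Fix $\ell\geqslant1$, put $A=\C[t]/(t^\ell)$, and write $V_A=V\otimes A$ for a vector superspace $V$. The \emph{Takiff superalgebra} is $\g_A$. Projection onto $\U(\h_A)$, followed by a shift by $\ell$ times the Weyl vector, defines the \emph{Harish-Chandra homomorphism}
\[
\HC\colon \Z(\U(\g_A))\longrightarrow \C[\h_A];
\]
see Subsection \ref{HCdef}.

Let $X=X_0+X_1t+\dots+X_{\ell-1}t^{\ell-1}$ denote a variable element of $\h_A$. For $p\in\C[\h]$ write $p(X)=\sum_i p^{(i)}t^i$ with $p^{(i)}\in\C[\h_A]$. For a subalgebra $C\subseteq\C[\h]$, let $\J(C)\subseteq\C[\h_A]$ be the subalgebra generated by all $p^{(i)}$ with $p\in C$. For a semisimple Lie algebra, Geoffriau's theorem says that the image of $\HC$ is $\J(\C[\h]^W)$. For a root $\alpha$ and $f\in\C[\h_A]$, set
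\[
\nabla_\alpha f=\sum_{i=0}^{\ell-1}t^{\ell-1-i}\,\partial_{h_\alpha t^i}f\ \in\ \C[\h_A]\otimes A,
\]
where $\partial_Y$ is the derivative in the direction $Y$. Define
\begin{equation}\label{IA}
I_A(\g)=\Big\{f\in\J(\C[\h]^W)\ \Big|\ \alpha(X)\text{ divides }\nabla_\alpha f\text{ in }\C[\h_A]\otimes A\text{ for all }\alpha\in\Phi_\iso\Big\}.
\end{equation}
This is a graded subalgebra of $\C[\h_A]$. For $\ell=1$ it is the usual algebra of supersymmetric polynomials, which we denote by $I(\g)$. A closely related cancellation condition for untruncated currents of $\gl(m|n)$ appears in \cite{MM}.

Our main result is the following.

\medskip
\noindent{\bf Theorem A.} \emph{For every $\g$ in \eqref{list} and every $\ell\geqslant1$, the homomorphism $\HC$ is an isomorphism from $\Z(\U(\g_A))$ onto $I_A(\g)$. Restriction to $\h_A$ is an isomorphism from $\C[\g_A]^{\g_A}$ onto the same algebra.}
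\medskip

The Ra\"is--Tauvel theorem suggests that the answer should be $\J(I(\g))$. This is false whenever $\Phi_\iso\neq\emptyset$ and $\ell\geqslant2$; see Corollary \ref{failure}. Our second result shows that, for two infinite families, the additional central elements do not separate any further Verma modules.

Let $\g=\gl(m|n)$ and $e=1$, or $\g=\osp(2m+1|2n)$ and $e=2$. For $X\in\h_A$ with standard coordinates $x_i=\varepsilon_i(X)$ and $y_j=\delta_j(X)$ in $A$, define the \emph{characteristic rational function}
\[
B_X(u)=\frac{\prod_{i=1}^m(u-x_i^e)}{\prod_{j=1}^n(u-y_j^e)}\in A((u^{-1})).
\]
Let $\chi_X(\zeta)=\HC(\zeta)(X)$. This is the central character of the Verma module whose shifted highest weight is $X$.

\medskip
\noindent{\bf Theorem B.} \emph{Let $\g$ be $\gl(m|n)$ or $\osp(2m+1|2n)$, and let $X,X'\in\h_A$. Then $\chi_X=\chi_{X'}$ if and only if $B_X=B_{X'}$.}
\medskip

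The injectivity of $\HC$ is easy. In determining its image one meets two obstacles.

1) The singular vectors that come from the socle of $A$ give only one of the $\ell$ components of the divisibility condition.

2) Supertraces on finite-dimensional modules do not see the nilpotent ideal $[\g,\g]\otimes tA$, and Taylor coefficients of invariants of $\g$ do not generate. Thus neither of the usual constructions supplies enough invariants.

We overcome both by allowing $t^\ell$ to have roots and factors over non-reduced rings. The proof of Theorem A is summarized by the diagram
\[
\xymatrix@C=55pt{
\gr\Z(\U(\g_A))\ar[r]^{\cong}\ar[dr]_{\gr\HC}&\C[\g_A]^{\g_A}\ar[d]^{\res}\ar[r]&\C[\fl_A]^{\fl_A}\ar[d]^{\res}\\
&I_A(\g)\ar@{^{(}->}[r]&\C[\h_A]
}
\]
in which $\fl$ runs over the Levi subalgebras of rank one.

First, we extend scalars to $\C[z]/(z^\ell)$. A single singular vector then gives the whole divisibility condition, and we obtain $\operatorname{Im}\HC\subseteq I_A(\g)$.

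Second, we bound the Hilbert series of $I_A(\gl(1|1))$ from above, using the universal factorizations of $t^\ell$ into two factors. This is a version over non-reduced rings of the induction by resultants that is familiar for supersymmetric polynomials \cite{Stembridge}. Deforming $A$ to $\C^\ell$ gives the same bound from below for the invariants. This settles the case of $\gl(1|1)$.

Third, we extend an element of $I_A(\g)$ to an invariant function on an open subset of $\g_A$, and remove its singularities by means of the rank one cases. Reduction to rank one is classical; for $\ell=1$ compare \cite{Sergeev}.

For Theorem B, we place any two weights with the same characteristic function in an irreducible family whose general member has simple roots. The families come from the Hilbert--Burch parametrization of ideals in two variables \cite{ES,CV}.

Section \ref{prelim} collects facts on Takiff superalgebras and their invariants. In Section \ref{HCsec} we define $\HC$ and bound its image. Section \ref{rankone} treats $\gl(1|1)$. Theorem A is proved in Section \ref{center}. In Section \ref{characters} we prove Theorem B and compute the Hilbert series for $\gl(m|1)$.

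\medskip
\noindent{\bf Notation and terminology.}
The ground field is $\C$. The center $\Z$ of an associative superalgebra means its supercenter. We write $\C[V]$ for the superalgebra of polynomial functions on $V$, and $X_0\in V$ for the constant term of $X\in V_A$. We abbreviate $x\otimes a\in V_A$ to $xa$. The functional $\tau\colon A\to\C$ takes the coefficient of $t^{\ell-1}$, and it is extended linearly over any ring of scalars. The pairing $\tau(ab)$ on $A$ is non-degenerate, and
\begin{equation}\label{grad}
\partial_{h_\alpha a}f=\tau(a\nabla_\alpha f)\qquad(a\in A).
\end{equation}
Inequalities between Hilbert series are coefficientwise.

\section{Lie superalgebras and Takiff superalgebras}\label{prelim}

\subsection{Lie superalgebras}
Let $\Phi$ be the root system of $\g$, and fix a positive system $\Phi_{\bar0}^+$ of even roots. All positive systems $\Phi^+$ are assumed to contain $\Phi_{\bar0}^+$. Each gives a decomposition $\g=\n^-\oplus\h\oplus\n^+$ and a Weyl vector $\rho=\rho_{\bar0}-\rho_{\bar1}$. A \emph{Levi subalgebra} is the centralizer $\g^s$ of an element $s\in\h$. We use the following standard facts; see \cite[Chapter 1]{CW} and \cite[Chapters 2--4]{Musson}.

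\begin{enumerate}
\item[(R1)] Root spaces are one-dimensional, simple roots are linearly independent, and $2(\rho,\alpha)=(\alpha,\alpha)$ for each simple root $\alpha$.
\item[(R2)] For a simple isotropic root $\alpha$, the \emph{odd reflection} replaces $\alpha\in\Phi^+$ by $-\alpha$, and $\rho$ by $\rho+\alpha$. Any two positive systems are connected by odd reflections. Each simple root of $\Phi_{\bar0}^+$ equals $\alpha$ or $2\alpha$ for a simple root $\alpha$ of some positive system. Each isotropic root is $W$-conjugate, up to sign, to a simple root of some positive system.
\item[(R3)] For a root $\alpha$, let $\fl_\alpha$ be the sum of $\h$ and the root spaces of the roots proportional to $\alpha$. This Levi subalgebra is the direct sum of a central subalgebra $\mathfrak z\subseteq\ker\alpha$ and a copy of $\mathfrak{sl}(2)$, $\osp(1|2)$ or $\gl(1|1)$. The last case occurs exactly when $\alpha$ is isotropic.
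\end{enumerate}

\subsection{Takiff superalgebras}
The form $(xa,yb)\mapsto(x,y)\tau(ab)$ on $\g_A$ is invariant and non-degenerate. We use it to identify $\mathrm S(\g_A)$ with $\C[\g_A]$, and $\h_A^*$ with $\h_A$. We denote restriction of functions to $\h_A$ by $\res$.

\begin{theorem}[Ra\"is--Tauvel \cite{RT}]\label{RT}
Let $\mathfrak k$ be a reductive Lie algebra with Cartan subalgebra $\h$, Weyl group $W_{\mathfrak k}$ and basic invariants $p_1,\dots,p_r$. Then $\C[\mathfrak k_A]^{\mathfrak k_A}$ is freely generated by the coefficients $p_j^{(i)}$, $0\leqslant i<\ell$. In particular, $\res$ maps it onto $\J(\C[\h]^{W_{\mathfrak k}})$.
\end{theorem}

We regard $\g_A$ as a complex supermanifold with underlying manifold $(\g_{\bar0})_A$. Let $G$ be the simply connected Lie supergroup with Lie superalgebra $\g_A$.

\begin{lemma}\label{slice}
Let $\fl=\g^s$ be a Levi subalgebra.
\begin{enumerate}
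\item[(i)] If $Y\in(\fl_{\bar0})_A$ and $\ad Y_0$ is invertible on $\g/\fl$, then the action map $G\times\fl_A\to\g_A$ is a submersion at $(g,Y)$ for every $g$.
\item[(ii)] If $X\in(\g_{\bar0})_A$ and the semisimple part of $X_0$ is conjugate to $s$, then $X$ is conjugate to an element $Y$ as in \textup{(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $t$ is nilpotent, $\ad Y$ is invertible on $(\g/\fl)_A$. Hence $[\g_A,Y]+\fl_A=\g_A$.

(ii) We may assume that the semisimple part of $X_0$ is $s$. Then $X_0\in\fl$, and $\ad X_0$ is invertible on $\fl^\perp$. For $k=1,\dots,\ell-1$ in turn, conjugation by $\exp(\xi t^k)$ with a suitable even $\xi\in\fl^\perp$ removes the $\fl^\perp$-component of $X_k$. It does not change the earlier coefficients.
\end{proof}

\begin{corollary}\label{resinj}
Let $\fl$ be a Levi subalgebra, and let $F$ be an $\fl_A$-invariant holomorphic function on a connected open subset of $\fl_A$ that meets $\h_A$. If $F$ vanishes on $\h_A$, then $F=0$. In particular, $\res$ is injective on $\C[\fl_A]^{\fl_A}$.
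\end{corollary}

\begin{proof}
The open subset contains a point $Y\in\h_A$ such that no root vanishes on $Y_0$. The proof of Lemma \ref{slice}(i), applied to $\h\subseteq\fl$, shows that $F$ vanishes near $Y$.
\end{proof}

\begin{lemma}\label{lower}
Let $H(q)$ be the Hilbert series of $\mathrm S(\g)^{\g}$. The Hilbert series of $\mathrm S(\g_A)^{\g_A}$ is at least $H(q)^\ell$.
\end{lemma}

\begin{proof}
The structure constants of $\g\otimes\C[t]/(t^\ell-\epsilon)$ are polynomial in $\epsilon$. So its invariants of a fixed degree form the kernel of a matrix that is polynomial in $\epsilon$. For $\epsilon\neq0$ the superalgebra is isomorphic to $\g^{\oplus\ell}$. The dimension of the kernel cannot drop at $\epsilon=0$.
\end{proof}

The next lemma is a form of Geoffriau's description of $\J(\C[\h]^W)$ in \cite{Geoffriau}. We include a proof.

\begin{lemma}\label{intersect}
If $f\in\J(\C[\h]^{s_\beta})$ for every simple root $\beta$ of $\Phi_{\bar0}^+$, then $f\in\J(\C[\h]^W)$.
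\end{lemma}

\begin{proof}
The reflection $s_\beta$ fixes $\J(\C[\h]^{s_\beta})$ pointwise. Hence $f$ is $W$-invariant, and the hypothesis holds for every even root $\beta$.

For a reflection subgroup $\Gamma\subseteq W$, the space $(\h/\Gamma)(A)$ of $A$-points is an affine space with coordinate ring $\J(\C[\h]^\Gamma)$. The map $\h/\Gamma\to\h/W$ is \'etale at the points whose stabilizer in $W$ lies in $\Gamma$. Over this locus, $(\h/\Gamma)(A)\to(\h/W)(A)$ is its base change along $(\h/W)(A)\to\h/W$.

Taking $\Gamma=1$, we see that $f$ descends to a regular function on the part of $(\h/W)(A)$ lying over the free orbits. Taking $\Gamma=\{1,s_\beta\}$, we see that this function remains regular over the orbits with stabilizer $\{1,s_\beta\}$. The remaining locus has codimension at least two, so the function is regular everywhere.
\end{proof}

\section{Harish-Chandra homomorphism of Takiff superalgebras}\label{HCsec}

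\subsection{The Harish-Chandra homomorphism}\label{HCdef}
Fix a positive system. Let $\pi\colon\U(\g_A)\to\U(\h_A)=\C[\h_A]$ be the projection along $\n_A^-\U(\g_A)+\U(\g_A)\n_A^+$. It is multiplicative on the centralizer of $\h$, which contains the center. A central element $\zeta$ acts on any highest weight vector of weight $\lambda\in\h_A$ by the scalar $\pi(\zeta)(\lambda)$. It therefore acts by this scalar on the Verma module $M(\lambda)$. The same is true over any commutative $\C$-algebra of scalars.

Put $\rho_A=\ell\,h_\rho t^{\ell-1}$. As a functional on $\h_A$, it sends $ha$ to $\rho(h)\operatorname{Tr}(a)$, where $\operatorname{Tr}(a)$ is the trace of multiplication by $a$ on $A$. Define
\[
\HC(\zeta)(X)=\pi(\zeta)(X-\rho_A).
\]
The homomorphism $\HC_\fl$ of a Levi subalgebra $\fl$ is defined in the same way.

\begin{lemma}\label{inj}
We have $\gr\Z(\U(\g_A))=\C[\g_A]^{\g_A}$ and $\gr\HC=\res$. In particular, $\HC$ is injective. The same holds for Levi subalgebras.
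\end{lemma}

\begin{proof}
The first assertion holds because supersymmetrization is an isomorphism of $\g_A$-modules. The associated graded map of $\pi$ is $\res$, and the shift does not change leading terms. Now apply Corollary \ref{resinj}.
\end{proof}

\subsection{Description of the image}
We prove the inclusion $\operatorname{Im}\HC\subseteq I_A(\g)$ in three steps. Choose root vectors $E_\alpha\in\g_\alpha$ and $F_\alpha\in\g_{-\alpha}$ with $[E_\alpha,F_\alpha]=h_\alpha$ for $\alpha\in\Phi^+$.

\begin{lemma}\label{borel}
The map $\HC$ does not depend on the positive system.
\end{lemma}

\begin{proof}
By (R2), it suffices to consider the odd reflection at a simple isotropic root $\alpha$. Let $v$ be the highest weight vector of $M(\lambda)$. The elements $F_\alpha t^i$ anticommute, so the non-zero vector
\[
v'=(F_\alpha)(F_\alpha t)\cdots(F_\alpha t^{\ell-1})\,v
\]
is killed by $(\g_{-\alpha})_A$. It is also killed by $(\g_\beta)_A$ for $\beta\in\Phi^+\setminus\{\alpha\}$. Indeed, $\beta$ involves a simple root other than $\alpha$, so $\ell\alpha-\beta$ is not a sum of positive roots.

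Finally, $ha$ acts on $v'$ by $\lambda(ha)-\alpha(h)\operatorname{Tr}(a)$. Thus $v'$ is a highest weight vector for the new positive system, of weight $\lambda'=\lambda-\ell h_\alpha t^{\ell-1}$. The new Weyl vector is $\rho'=\rho+\alpha$, so $\lambda'+\rho'_A=\lambda+\rho_A$. Since a central element acts on $v$ and $v'$ by the same scalar, the lemma follows.
\end{proof}

\begin{lemma}\label{even}
If $\alpha$ is a non-isotropic root and $\fl=\fl_\alpha$, then
\[
\operatorname{Im}\HC_\fl=\res\C[\fl_A]^{\fl_A}=\J(\C[\h]^{s_\alpha}).
\]
Consequently, $\operatorname{Im}\HC\subseteq\J(\C[\h]^W)$.
\end{lemma}

\begin{proof}
The algebra $\C[\h]^{s_\alpha}$ is generated by the quadratic form of $(\,,)$ and the linear forms $(k,\cdot)$ with $k\in\ker\alpha$. So $\J(\C[\h]^{s_\alpha})$ is generated by the functions
\begin{equation}\label{gens}
\tau\big(a\,(X,X)\big),\qquad \tau\big(a\,(k,X)\big)\qquad(a\in A,\ k\in\ker\alpha),
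\end{equation}
where $(\,,)$ is extended $A$-bilinearly. The same formulas define invariants on $\fl_A$. Together with Theorem \ref{RT} for $\fl_{\bar0}$, this gives the second equality.

Write the quadratic Casimir element of $\fl$ as $\sum_i b_ib^i$, where $\sum_i b_i\otimes b^i$ is the invariant tensor inverse to the form. For $a\in A$ put
\[
\Omega_a=\sum_i\sum_{j=0}^{\ell-1}(b_i\,at^j)(b^i\,t^{\ell-1-j})\in\U(\fl_A).
\]
This element is central, because $\sum_jt^j\otimes t^{\ell-1-j}$ is killed by $t\otimes1-1\otimes t$. Move the positive root vectors to the right. We find that $\Omega_a$ acts on a highest weight vector of weight $\lambda$ by $\tau\big(a\,(\lambda,\lambda+2\rho_{\fl,A})\big)$, where $\rho_\fl$ is the Weyl vector of $\fl$.

Hence $\HC_\fl$ maps the central elements $\Omega_a$ and $ka$ to the functions \eqref{gens}, up to additive constants. By the second equality and Corollary \ref{resinj}, their symbols generate $\C[\fl_A]^{\fl_A}$. So they generate the center, and the first equality follows.

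Now let $\beta$ be a simple root of $\Phi_{\bar0}^+$. By (R2) and Lemma \ref{borel}, we may assume that $\beta$ is proportional to a simple root $\alpha$. Let $\g=\mathfrak u^-\oplus\fl\oplus\mathfrak u^+$ be the corresponding parabolic decomposition. The projection of $\U(\g_A)$ onto $\U(\fl_A)$ along $\mathfrak u_A^-\U(\g_A)+\U(\g_A)\mathfrak u^+_A$ is $\fl_A$-equivariant. So it sends a central element $\zeta$ to a central element $\zeta_\fl$, and
\[
\HC(\zeta)(X)=\HC_\fl(\zeta_\fl)(X-\rho_A+\rho_{\fl,A}).
\]
By (R1), $\rho_A-\rho_{\fl,A}$ lies in $(\ker\alpha)_A$. Translation by such an element preserves the algebra generated by \eqref{gens}. Thus $\HC(\zeta)\in\J(\C[\h]^{s_\beta})$, and Lemma \ref{intersect} completes the proof.
\end{proof}

Let $z$ be an element of a commutative $\C$-algebra $R$ with $z^\ell=0$. Put
\[
\eta_z=\sum_{i=0}^{\ell-1}z^it^{\ell-1-i}\in R\otimes A.
\]
Then $(t-z)\eta_z=0$ and $\tau(\eta_z)=1$. Therefore
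\begin{equation}\label{eta}
a\eta_z=a(z)\eta_z,\qquad\tau(a\eta_z)=a(z)\qquad(a\in R\otimes A).
\end{equation}

\begin{lemma}\label{odd}
We have $\operatorname{Im}\HC\subseteq I_A(\g)$ and $\res\C[\g_A]^{\g_A}\subseteq I_A(\g)$.
\end{lemma}

\begin{proof}
Let $f=\HC(\zeta)$. By Lemma \ref{even}, $f$ lies in $\J(\C[\h]^W)$ and is $W$-invariant. By (R2) and Lemma \ref{borel}, it suffices to check divisibility for a simple isotropic root $\alpha$. Consider the ring
\[
R=\C[\h_A][z]\big/\big(z^\ell,\ \alpha(X)(z)\big).
\]
It is a copy of $(\C[\h_A]\otimes A)/(\alpha(X))$ with $t$ renamed $z$. So we must show that $(\nabla_\alpha f)(z)=0$ in $R$.

Form the Verma module over $R$ with highest weight $\lambda=X-\rho_A$ and highest weight vector $v$. Since $(\rho,\alpha)=0$, we have $\alpha(\lambda)(z)=0$. Put $v'=(F_\alpha\eta_z)v$. For $a\in A$ and $h\in\h$, equation \eqref{eta} gives
\[
(E_\alpha a)v'=a(z)\,\alpha(\lambda)(z)\,v=0,\qquad (ha)v'=\big(\lambda(ha)-\alpha(h)a(z)\big)v'.
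\]
The other positive root spaces kill $v'$ for weight reasons. So $v'$ is a highest weight vector of weight $\lambda-h_\alpha\eta_z$. Its coefficient on the PBW basis vector $(F_\alpha t^{\ell-1})v$ is $1$, so its annihilator in $R$ is zero. Comparing the actions of $\zeta$ on $v$ and $v'$, we obtain
\[
f(X-h_\alpha\eta_z)=f(X)\quad\text{in }R.
\]
Since $\alpha(h_\alpha)=0$, the substitution $X\mapsto X-h_\alpha\eta_z$ defines an automorphism of $R$ fixing $z$. Iterating it gives $f(X-kh_\alpha\eta_z)=f(X)$ for all positive integers $k$. The left side is a polynomial in $k$, so its linear coefficient vanishes. By \eqref{grad} and \eqref{eta}, this coefficient is $-(\nabla_\alpha f)(z)$.

The second inclusion follows from the first and Lemma \ref{inj}, because $I_A(\g)$ is graded.
\end{proof}

\section{The Takiff superalgebras of $\gl(1|1)$}\label{rankone}

In this section $\g=\gl(1|1)$, with roots $\pm\alpha$. Choose $h'\in\h$ with $\alpha(h')=1$. Write $X=h'w+h_\alpha y$, where $w=\sum w_it^i$ and $y=\sum y_it^i$. Then $I_A(\g)$ is the algebra
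\begin{equation}\label{K}
K=\Big\{f\in\C[w_0,\dots,w_{\ell-1},y_0,\dots,y_{\ell-1}]\ \Big|\ w\text{ divides }\sum_it^{\ell-1-i}\frac{\partial f}{\partial y_i}\Big\}.
\end{equation}
It is bigraded by the degree in $w$ and the degree in $y$.

\begin{example}
Let $\ell=1$. Then $K=\C+w\,\C[w,y]$. This is the image of $\C[\g]^\g$; see \cite{Sergeev} or \cite[Section 2.2]{CW}.

Let $\ell=2$. Then $K$ contains the Taylor coefficients $w_0y_0^k$ and $w_1y_0^k+kw_0y_0^{k-1}y_1$ of $wy^k$. Since $w_0^2=w(w_0-w_1t)$, it also contains $w_0^2y_1^3$. The last element is not a polynomial in Taylor coefficients of elements of $I(\g)$, because in those coefficients every factor $y_1$ is accompanied by a factor $w_0$.
\end{example}

\subsection{An upper bound}
For $0\leqslant r\leqslant\ell$, let $D_r$ be the universal commutative $\C$-algebra over which there is a factorization
\[
t^\ell=\gamma(t)\gamma^*(t)
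\]
into monic polynomials of degrees $r$ and $\ell-r$. It is the quotient of $\C[z_1,\dots,z_\ell]^{\mathfrak S_r\times\mathfrak S_{\ell-r}}$ by the ideal generated by the symmetric polynomials of positive degree. Hence it is a local algebra of dimension $\binom{\ell}{r}$. Put
\[
R_r=D_r[v_0,\dots,v_{r-1},y_0,\dots,y_{r-1}],\qquad v(t)=\sum_{i<r}v_it^i.
\]
Let $N_r\in R_r$ be the determinant of multiplication by $v$ on $R_r[t]/(\gamma)$. It is homogeneous of degree $r$ in the $v_i$, and monic of degree $r$ in $v_0$.

\begin{lemma}\label{resultant}
For $r\geqslant1$, the kernel of $R_r\to R_r[z]/(\gamma(z),v(z))$ is generated by $N_r$.
\end{lemma}

\begin{proof}
Write $R_r=S[v_0]$. The target is $S[z]/(\gamma(z))$, and $v_0$ is sent to
\[
\theta=-(v_1z+\dots+v_{r-1}z^{r-1}).
\]
As a polynomial in $v_0$, the element $N_r$ is the characteristic polynomial of $\theta$. So it lies in the kernel. After division by $N_r$, it remains to show that $1,\theta,\dots,\theta^{r-1}$ are linearly independent over $S$.

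Consider their determinant with respect to the basis $1,z,\dots,z^{r-1}$. It equals $1$ if $r=1$. If $r>1$, it takes the value $1$ at $v_1=-1$, $v_2=\dots=v_{r-1}=0$. So it is non-zero modulo the maximal ideal of $D_r$. Such a polynomial over an Artinian local ring is not a zero divisor.
\end{proof}

\begin{proposition}\label{upper}
The Hilbert series of $K$, with $q_1$ recording the degree in $w$ and $q_2$ the degree in $y$, is at most
\[
\Big(1+\frac{q_1}{(1-q_1)(1-q_2)}\Big)^{\ell}.
\]
\end{proposition}

\begin{proof}
Let $f\in K$, and suppose that $t^\ell=\gamma\gamma^*$ over a commutative $\C$-algebra $R$. We claim that, for $v,y\in R[t]$,
\begin{equation}\label{modgamma}
f(\gamma^*v,y)\text{ depends on }y\text{ only through its class modulo }\gamma.
\end{equation}
Indeed, let $b\in R[t]$. By \eqref{grad}, the derivative of $f(\gamma^*v,y+s\gamma b)$ with respect to $s$ is $\tau(\gamma b\,\nabla_\alpha f)$. It vanishes, because $\nabla_\alpha f$ is a multiple of $w=\gamma^*v$.

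Define maps
\[
\mathrm{ev}_r\colon K\to R_r,\qquad f\mapsto f\Big(\gamma^*v,\ \sum_{i<r}y_it^i\Big).
\]
They preserve the bigrading if $D_r$ is placed in degree zero and the $v_i$ have the same degree as the $w_i$. The map $\mathrm{ev}_\ell$ is injective.

Suppose that $r\geqslant1$ and $\mathrm{ev}_{r-1}(f)=0$. Over $R'=R_r[z]/(\gamma(z),v(z))$ we can write $\gamma=(t-z)\tilde\gamma$ and $v=(t-z)\tilde v$, with $\deg\tilde v<r-1$. Put $\tilde\gamma^*=(t-z)\gamma^*$. Then
\[
t^\ell=\tilde\gamma\tilde\gamma^*,\qquad\gamma^*v=\tilde\gamma^*\tilde v.
\]
This factorization, the polynomial $\tilde v$ and the remainder of $y$ modulo $\tilde\gamma$ define a homomorphism $R_{r-1}\to R'$. By \eqref{modgamma}, the elements $\mathrm{ev}_r(f)$ and $\mathrm{ev}_{r-1}(f)$ have the same image in $R'$. So this image is zero, and Lemma \ref{resultant} gives $\mathrm{ev}_r(f)\in N_rR_r$.

Filter $K$ by the subspaces $\bigcap_{j<r}\ker\mathrm{ev}_j$. The $r$-th quotient embeds in $N_rR_r$, where $N_0=1$. Hence the Hilbert series of $K$ is at most
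\[
\sum_{r=0}^\ell\binom{\ell}{r}\frac{q_1^r}{(1-q_1)^r(1-q_2)^r}.\qedhere
\]
\end{proof}

\subsection{The invariants}

\begin{proposition}\label{gl11}
For $\g=\gl(1|1)$, the map $\res\colon\C[\g_A]^{\g_A}\to K$ is an isomorphism.
\end{proposition}

\begin{proof}
The map takes values in $K$ by Lemma \ref{odd}, and it is injective by Corollary \ref{resinj}. The Hilbert series of $\C[\g]^\g$ is $H(q)=1+q/(1-q)^2$. By Lemma \ref{lower}, the Hilbert series of the source is at least $H(q)^\ell$. By Proposition \ref{upper}, that of the target is at most $H(q)^\ell$.
\end{proof}

\section{Center of Takiff superalgebras}\label{center}

We return to an arbitrary $\g$ in \eqref{list}.

\subsection{Constructing invariants}

\begin{lemma}\label{levi}
Let $f\in I_A(\g)$, and let $\fl=\fl_\alpha$ for a root $\alpha$. Then $f=\res F_\fl$ for some $F_\fl\in\C[\fl_A]^{\fl_A}$.
\end{lemma}

\begin{proof}
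If $\alpha$ is not isotropic, this follows from Lemma \ref{even}, since $\J(\C[\h]^W)\subseteq\J(\C[\h]^{s_\alpha})$. Otherwise $\fl=\gl(1|1)\oplus\mathfrak z$ by (R3). Expand $f$ in monomials in the coordinates of $\mathfrak z_A$. Neither $\alpha(X)$ nor $\nabla_\alpha$ involves these coordinates. So every coefficient lies in $K$, and Proposition \ref{gl11} applies.
\end{proof}

\begin{proposition}\label{extend}
Every $f\in I_A(\g)$ is the restriction of an element of $\C[\g_A]^{\g_A}$.
\end{proposition}

\begin{proof}
We may assume that $f$ is homogeneous. By Theorem \ref{RT}, it extends to a homogeneous invariant polynomial $f_0$ on $(\g_{\bar0})_A$.

Let $\mathcal U_0\subseteq(\g_{\bar0})_A$ be the set of $Y$ such that $\ad Y_0$ is invertible on $\g_{\bar1}$. Let $\mathcal U$ be the corresponding open subsupermanifold of $\g_A$. Consider the morphism
\[
(\g_{\bar1})_A\times\mathcal U_0\to\mathcal U,\qquad(\theta,Y)\mapsto\exp(\ad\theta)Y.
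\]
It is the identity on underlying manifolds, and its differential is invertible. So it is an isomorphism. Define a holomorphic function $F$ on $\mathcal U$ by
\[
F\big(\exp(\ad\theta)Y\big)=f_0(Y).
\]
Every point of $G$ with values in a Grassmann algebra has the form $\exp(\theta')g_0$, where $g_0$ is a point of the even subgroup. Applying this to $g\exp(\theta)$, and using the invariance of $f_0$, we see that $F$ is $G$-invariant. It is homogeneous, and it agrees with $f$ on $\h_A\cap\mathcal U$.

Let $\Sigma$ be the set of $X\in(\g_{\bar0})_A$ such that the semisimple part of $X_0$ is conjugate to a point lying on two distinct root hyperplanes of $\g$. The fibers of $\g_{\bar0}\to\h/W$ all have the same dimension \cite{Kostant}. So $\Sigma$ is closed of codimension at least two.

We claim that $F$ extends holomorphically to a neighborhood of each $X\notin\mathcal U_0\cup\Sigma$. The semisimple part of $X_0$ is conjugate to an element $s\in\h$ with $\g^s=\fl_\alpha$ for an odd root $\alpha$. Put $\fl=\fl_\alpha$ and take $F_\fl$ from Lemma \ref{levi}. The set $\fl_A\cap\mathcal U$ is connected, so $F=F_\fl$ on it by Corollary \ref{resinj}.

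By Lemma \ref{slice}, the action map $G\times\fl_A\to\g_A$ has a local section $(\sigma_1,\sigma_2)$ near $X$. On the intersection of its domain with $\mathcal U$, invariance gives
\[
F=F\circ\sigma_2=F_\fl\circ\sigma_2.
\]
The right side is holomorphic near $X$, which proves the claim.

Expand $F$ in the odd coordinates of $\g_A$. We have shown that its coefficients are holomorphic outside $\Sigma$. By Hartogs' theorem they are entire. They are homogeneous, so they are polynomials. Thus $F\in\C[\g_A]^{\g_A}$ and $\res F=f$.
\end{proof}

\subsection{Proof of Theorem A}
By Corollary \ref{resinj}, Lemma \ref{odd} and Proposition \ref{extend}, the map $\res$ is an isomorphism from $\C[\g_A]^{\g_A}$ onto $I_A(\g)$. By Lemmas \ref{inj} and \ref{odd}, the map $\HC$ is a filtered homomorphism from the center to $I_A(\g)$, and its associated graded map is $\res$. Hence $\HC$ is an isomorphism. \hfill$\square$

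\medskip
We now compare the center with the algebra of Taylor coefficients. Put $\Delta=\prod_{\alpha\in\Phi_\iso}\alpha(X_0)$.

\begin{corollary}\label{failure}
The algebra $I_A(\g)$ contains $\J(I(\g))$ and $\Delta^\ell\J(\C[\h]^W)$. If $\Phi_\iso\neq\emptyset$ and $\ell\geqslant2$, then $I_A(\g)\neq\J(I(\g))$.
\end{corollary}

\begin{proof}
Let $\alpha\in\Phi_\iso$. For $p\in I(\g)$ and $a\in A$ we have $\nabla_\alpha\,\tau(a\,p(X))=a\,(\partial_{h_\alpha}p)(X)$, which is divisible by $\alpha(X)$. This gives the first inclusion.

The function $\Delta$ lies in $\J(\C[\h]^W)$. Since $(\alpha(X_0)-\alpha(X))^\ell=0$, the element $\alpha(X)$ divides $\alpha(X_0)^\ell$. Moreover, $\nabla_\alpha$ commutes with multiplication by $\alpha(X_0)$. This gives the second inclusion.

Now let $\ell\geqslant2$, and substitute $X=X_0+s\,h_\alpha t^{\ell-1}$. Then
\[
p(X)=p(X_0)+s\,(\partial_{h_\alpha}p)(X_0)\,t^{\ell-1}.
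\]
So, for any element of $\J(I(\g))$, the coefficient of $s^k$ is divisible by $\alpha(X_0)^k$.

The map $\h\to\h/W$ is finite, and $h_\alpha\in\ker\alpha$. Hence there is $p\in\C[\h]^W$ such that $\alpha$ does not divide $\partial_{h_\alpha}p$. The coefficient of $s^k$ in $\Delta^\ell(p^{(\ell-1)})^k\in I_A(\g)$ is $\Delta^\ell(\partial_{h_\alpha}p)(X_0)^k$. It is not divisible by $\alpha(X_0)^k$ when $k>2\ell$.
\end{proof}

\section{Central characters}\label{characters}

In this section $\g$ is $\gl(m|n)$ or $\osp(2m+1|2n)$, and $e$ is as in the introduction. For $X\in\h_A$ put
\[
P_X=\prod_{i=1}^m(u-x_i^e),\qquad Q_X=\prod_{j=1}^n(u-y_j^e).
\]
The coefficients of these polynomials are basic invariants of $W$. So $\J(\C[\h]^W)$ is the algebra of polynomial functions of a pair $(P,Q)$ of monic polynomials in $A[u]$ of degrees $m$ and $n$. We write $f(P,Q)$ accordingly.

\subsection{Infinitesimal cancellation}
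Let $R$ be a finite-dimensional local commutative $\C$-algebra. Call a pair $(P,Q)$ over $R\otimes A$ \emph{regular} if the reductions of $P$ and $Q$ modulo the maximal ideal each have simple non-zero roots. The two reductions may have roots in common.

\begin{lemma}\label{tangent}
Let $f\in I_A(\g)$, and let $(P,Q)$ be a regular pair. Suppose that $\dot P,\dot Q\in(R\otimes A)[u]$ satisfy $\deg\dot P<m$, $\deg\dot Q<n$ and $Q\dot P=P\dot Q$. Then the derivative of $f$ at $(P,Q)$ in the direction $(\dot P,\dot Q)$ is zero.
\end{lemma}

\begin{proof}
By Hensel's lemma, $(P,Q)=(P_X,Q_X)$ for some $X$ with invertible coordinates $x_i,y_j\in R\otimes A$. Call $i$ and $j$ \emph{matched} if $x_i^e$ and $y_j^e$ have the same reduction. Each index is matched with at most one other. When $e=2$, we choose signs so that matched $x_i$ and $y_j$ have the same reduction. Then $x_i^e-y_j^e$ is a unit multiple of $x_i-y_j$ for every matched pair.

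Expand in partial fractions:
\[
-\frac{\dot P}{P}=\sum_i\frac{a_i}{u-x_i^e},\qquad-\frac{\dot Q}{Q}=\sum_j\frac{b_j}{u-y_j^e}.
\]
The direction $(\dot P,\dot Q)$ is the image of the tangent vector $\dot X$ with coordinates
\[
\dot x_i=\frac{a_i}{e\,x_i^{e-1}},\qquad\dot y_j=\frac{b_j}{e\,y_j^{e-1}}.
\]
The two sums are equal, and linear factors with different reductions are comaximal. So $a_i$ and $b_j$ vanish for unmatched indices. For a matched pair we get $a_i(u-y_j^e)=b_j(u-x_i^e)$, that is, $a_i=b_j$ and $a_i(x_i-y_j)=0$. In particular $\dot x_i=\dot y_j$.

Thus $\dot X$ is a sum of vectors $h_\alpha c$ with $\alpha=\varepsilon_i-\delta_j$ and $c\,\alpha(X)=0$. By \eqref{IA} and \eqref{grad}, the derivative of $f$ along each of them is $\tau(c\nabla_\alpha f)=0$.
\end{proof}

\subsection{Proof of Theorem B}
The power sums $\sum_ix_i^{ek}-\sum_jy_j^{ek}$ lie in $I(\g)$, and they determine $B_X$. So $\chi_X=\chi_{X'}$ implies $B_X=B_{X'}$, by Theorem A and Corollary \ref{failure}. The converse follows from Theorem A and the next proposition.

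\begin{proposition}
Let $f\in I_A(\g)$. If $P/Q=P'/Q'$ in $A((u^{-1}))$, then $f(P,Q)=f(P',Q')$.
\end{proposition}

\begin{proof}
We use only Lemma \ref{tangent}, which is symmetric in $P$ and $Q$. So we may assume that $m\geqslant n$. Put $B=P/Q$ and
\[
\fa=\{g\in\C[t,u]\mid gB\in A[u]\}.
\]
This ideal contains $t^\ell$ and monic lifts of $Q$ and $Q'$.

For $0\leqslant k\leqslant n$, consider the elements of $\fa$ of degree at most $k$ in $u$. Their coefficients of $u^k$ form an ideal $(t^{r_k})$ of $\C[t]$, and $\ell\geqslant r_0\geqslant\dots\geqslant r_n=0$. Choose $g_k\in\fa$ with leading term $t^{r_k}u^k$. Then $g_0,\dots,g_k$ is a $\C[t]$-basis of the elements of $\fa$ of degree at most $k$. Hence there are $c_{jk}\in\C[t]$ such that
\begin{equation}\label{HB}
g_0=t^{r_0},\qquad t^{r_{k-1}-r_k}g_k=u\,g_{k-1}+\sum_{j<k}c_{jk}g_j\quad(1\leqslant k\leqslant n).
\end{equation}

Fix the $r_k$ and a bound $N\geqslant0$ for the degrees of the $c_{jk}$. Now let $c=(c_{jk})$ range over all tuples of polynomials of degree at most $N$. By induction on $k$, equation \eqref{HB} defines polynomials $g_k$ that are divisible by $t^{r_k}$ and have leading term $t^{r_k}u^k$. It also shows that
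\[
\fa_c=\bigoplus_{k<n}\C[t]\,g_k\ \oplus\ \C[t,u]\,g_n
\]
is an ideal. This ideal contains $t^\ell$. The monomials $t^iu^k$ with $k<n$ and $i<r_k$ form a basis of $\C[t,u]/\fa_c$. The expansion of any fixed monomial in this basis depends polynomially on $c$.

Let $\varphi$ be a linear functional on $\C[t,u]/\fa_c$, specified by its values on this basis. Let $E\in A[u]$ be monic of degree $m-n$, and let $a=(a_0,\dots,a_{n-1})\in A^n$. Define $b_k\in A$ by the condition $\tau(bb_k)=\varphi(bu^k)$ for all $b\in A$. Set
\[
\widetilde B=E+\sum_{k\geqslant0}b_ku^{-k-1},\qquad\widetilde Q=g_n+\sum_{k<n}a_kg_k,\qquad\widetilde P=\widetilde Q\widetilde B.
\]
For any $g\in\C[t,u]$, applying $\tau$ to the coefficient of $u^{-1}$ in $g\widetilde B$ gives $\varphi(g)$. Since $\varphi$ vanishes on the ideal $\fa_c$, it follows that $\fa_c\widetilde B\subseteq A[u]$. So $\widetilde P$ and $\widetilde Q$ are monic polynomials of degrees $m$ and $n$. Therefore
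\[
\Psi(c,\varphi,E,a)=f(\widetilde P,\widetilde Q)
\]
is a polynomial function on an affine space.

For the original $c$ we have $\fa_c=\fa$. Take $E$ to be the polynomial part of $B$, and define $\varphi(g)$ by applying $\tau$ to the coefficient of $u^{-1}$ in $gB$. Then $\widetilde B=B$, and both $Q$ and $Q'$ occur as $\widetilde Q$ for suitable values of $a$. It therefore suffices to prove that $\Psi$ does not depend on $a$.

A variation of $a$ gives a direction $(\dot P,\dot Q)$ with $\dot P=\widetilde B\dot Q$. By Lemma \ref{tangent}, the derivatives of $\Psi$ with respect to $a$ vanish wherever $(\widetilde P,\widetilde Q)$ is regular. Regularity is a Zariski open condition on the parameters. To see that it holds somewhere, take $\varphi=0$, $a=0$, $c_{k-1,k}=-\kappa_k\in\C$, and all other $c_{jk}=0$. Then
\[
\widetilde Q=\prod_{k=1}^n(u-\kappa_k),\qquad\widetilde P=E\widetilde Q,
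\]
and this pair is regular for general $\kappa_k$ and $E$. Hence the derivatives vanish identically.
\end{proof}

\subsection{The Hilbert series for $\gl(m|1)$}
For $\gl(m|1)$ the numerical consequence of the Ra\"is--Tauvel theorem remains true, although the theorem itself fails.

\begin{corollary}
For $\g=\gl(m|1)$ with $m\geqslant1$, the Hilbert series of $\gr\Z(\U(\g_A))$ is $H(q)^\ell$, where
\[
H(q)=\Big(1+\frac{q^m}{(1-q)(1-q^m)}\Big)\prod_{i=1}^{m-1}\frac1{1-q^i}
\]
is the Hilbert series of $\C[\g]^\g$.
\end{corollary}

\begin{proof}
Write $Q=u-y$ and $P=QE+w$, with $E$ monic of degree $m-1$ and $w,y\in A$. We use the coefficients of $E$, $w$ and $y$ as coordinates. Those of $w$ have degree $m$, and those of $y$ have degree $1$.

Let $f\in I_A(\g)$. The ring $\C[E,w,y][z]/(z^\ell,w(z))$ is a polynomial ring over $\C[z]/(z^\ell)$. So it embeds in its completion at any maximal ideal. Choose a maximal ideal at which $(P,Q)$ is regular.

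The variation $\dot y=\eta_z$, with $E$ and $w$ fixed, has $\dot Q=-\eta_z$ and $\dot P=-\eta_zE$. By \eqref{eta}, it satisfies $Q\dot P-P\dot Q=w\eta_z=0$. Apply Lemma \ref{tangent} to the quotients by powers of the maximal ideal. It shows that $f$ satisfies the divisibility condition in \eqref{K}. Thus $I_A(\g)\subseteq\C[E]\otimes K$, and Proposition \ref{upper} gives the upper bound $H(q)^\ell$.

For $\ell=1$ the inclusion is an equality. Indeed, the coefficients of $E$ are coefficients of $P/Q$, and $w=\prod_i(y-x_i)$, so they and all multiples of $w$ are supersymmetric. Hence $H(q)$ is the Hilbert series of $\C[\g]^\g$. Lemma \ref{lower} now gives the lower bound.
\end{proof}

\begin{remark}
Theorem B says that $I_A(\g)$ and its subalgebra $\J(I(\g))$ separate the same weights. We have not proved this for $\osp(2m|2n)$ or for the exceptional superalgebras, although Theorem A covers them. We also do not know the Hilbert series of $I_A(\g)$ in general. The superalgebras $\mathfrak{psl}(n|n)$, whose simple roots are linearly dependent, are not treated here.
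\end{remark}

\end{document}
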